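\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\parskip=\medskipamount

\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}

\title{Generators of free L{\'e}vy processes from an exact factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anshelevich (2013) found the generators, on $C_0(\mf{R})$ and on $L^p(\mf{R},dx)$, of a free L{\'e}vy process with stationary increments and finite variance. We give a short proof of his theorem, on the same domains. It rests on one identity: the difference quotient in time of the transition operators equals the proposed generator followed by an average over line segments, and this average preserves Lebesgue measure. The same argument identifies the transition operators with those of a free Brownian motion, and supplies a shift which is missing from the original formula when the mean is not zero.
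\end{abstract}

\maketitle

\section{Introduction}

Let $\set{X(t) : t \geq 0}$ be a process with $X(0)=0$ whose increments are stationary and freely independent, that is, a free L{\'e}vy process of the first kind. By the work of Biane \cite{Biane98}, it has Markov transition operators $\mc{K}_{s,t}$. Unlike their classical counterparts, these need not be functions of $t-s$, so there is a separate generator $A_t$ at each time. The generators were found for the free Brownian motion in \cite{BS98}, and for the free Meixner processes in \cite{Bryc10}.

The general case of finite variance is the main result of Anshelevich's paper \cite{Ans13}. Let $X(1)$ have mean $\alpha$, variance $1$, and free canonical measure $\rho$, and let $\gamma_t$ be the centered semicircular law of variance $t$. Then
\begin{equation}
\label{Eq:Intro}
A_t f(x) = \alpha f'(x) + \int_{\mf{R}} \partial_x \frac{f(x)-f(u)}{x-u} \,d\nu_t(u),
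\qquad \nu_t = \rho \boxplus \gamma_t \boxplus \delta_{\alpha t}.
\end{equation}
This holds in $C_0(\mf{R})$ whenever $f, f'' \in C_0(\mf{R})$, and in $L^p(\mf{R},dx)$ if in addition $f, f' \in L^p$. For $\alpha=0$ this is exactly Theorem~15 of \cite{Ans13}. For $\alpha \neq 0$ that theorem is stated without the factor $\delta_{\alpha t}$, which cannot be omitted; see Remark~\ref{Remark:Drift}. We prove \eqref{Eq:Intro} for all $\alpha$.

Write $B_t f$ for the right-hand side of \eqref{Eq:Intro}. Our observation is that, before any limit is taken,
\begin{equation}
\label{Eq:Factorization}
\frac{\mc{K}_{s,t} f - f}{t-s} = \mc{M}_{s,t} B_t f.
\end{equation}
Here $\mc{M}_{s,t}$ is the Markov operator which makes a transition from $x$ to $y$ according to $\mc{K}_{s,t}$, and then picks a uniform point between $x$ and $y$. One resolvent computation shows that $\mc{M}_{s,t}$ is a contraction which tends to the identity as $t \downarrow s$, in all the spaces at once. So \eqref{Eq:Intro} follows from the continuity of $B_t f$ in $t$.

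The proof in \cite{Ans13} obtains the measure $\rho \boxplus \gamma_t$ from the Belinschi--Nica evolution \cite{BN08}, and differentiates the subordination functions using Voiculescu's differential equation. This gives the generator on rational functions. The domain is then enlarged by means of a density lemma in mixed Sobolev norms, operator bounds obtained from Aleksandrov's averaging theorem and interpolation, and an extension theorem for evolution families. We use none of these. From free probability we need only Biane's description of $\mc{K}_{s,t}$ and the basic properties of $\boxplus$, and no derivative in time is taken until the last line.

We know of no other proof of the theorem; the recent paper \cite{Wang26}, for example, quotes it from \cite{Ans13}. The closest later results concern different statements. Bryc and Weso{\l}owski \cite{BW14} treat the $q$-Meixner processes through the weak convergence of $(t-s)^{-1}(y-x)^2 \mc{K}_{s,t}(x,dy)$, which gives bounded pointwise convergence of the difference quotients. Franz, Hasebe and Schlei{\ss}inger \cite[Section~4.8]{FHS20} prove a Hunt formula for the stationary kernels which come from monotone convolution semigroups. We have not seen \eqref{Eq:Factorization} in the literature. The known ideas that enter its proof are credited where they are used.

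Section~\ref{Section:Preliminaries} fixes the notation. In Section~\ref{Section:Free} we compute the transition operators, study $\mc{M}_{s,t}$, and prove \eqref{Eq:Factorization} and the theorem.

\section{Preliminaries}
\label{Section:Preliminaries}

\subsection{Spaces and generators}

Following \cite{Ans13}, put
\[
W^\infty = \set{f \in C^2(\mf{R}) : f, f'' \in C_0(\mf{R})},
\qquad
W^p = \set{f \in W^\infty : f, f' \in L^p(\mf{R},dx)}.
\]
If $f \in W^\infty$ then $f' \in C_0(\mf{R})$, because $\abs{f'(x)} \leq \abs{f(x+1)-f(x)} + \sup_{[x,x+1]} \abs{f''}$. Throughout, $(\mc{A}, \mc{W})$ is any one of the pairs
\[
(C_0(\mf{R}), W^\infty), \qquad (L^p(\mf{R},dx), W^p), \quad 1 \leq p < \infty,
\]
and $\norm{\cdot}$ is the norm of $\mc{A}$.

\begin{Defn}
The generator of $\set{\mc{K}_{s,t}}$ on $\mc{A}$ at time $s$ is
\[
A_s f = \lim_{t \downarrow s} \frac{\mc{K}_{s,t} f - f}{t-s},
\]
defined for those $f \in \mc{A}$ for which the limit exists in norm.
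\end{Defn}

For $f \in C^1(\mf{R})$, the difference quotient, extended continuously to the diagonal, is
\begin{equation}
\label{Eq:Difference-quotient}
\partial f(x,y) = \frac{f(x)-f(y)}{x-y} = \int_0^1 f'(ax + (1-a)y) \,da.
\end{equation}

\subsection{Resolvents and Poisson kernels}

For $z \in \mf{C}^+$, let
\[
r_z(x) = \frac{1}{z-x}, \qquad P_z(x) = -\frac{1}{\pi} \Im r_z(x) = \frac{1}{\pi} \frac{\Im z}{\abs{z-x}^2}.
\]
Note that $\partial r_z(x,y) = r_z(x) r_z(y)$. By Stieltjes inversion, a positive or complex Radon measure $m$ with $\int (1+x^2)^{-1} \,d\abs{m} < \infty$ is determined by the integrals $\int P_z \,dm$, $z \in \mf{C}^+$. By the Hahn--Banach theorem, the span of the $P_z$ is therefore dense in $\mc{A}$.

\section{Free L{\'e}vy processes}
\label{Section:Free}

\subsection{Background}

The following facts are from \cite{BV93}. Let $\lambda$ be a probability measure on $\mf{R}$, $G_\lambda(z) = \int r_z \,d\lambda$ its Cauchy transform, and
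\[
\Gamma_\beta = \set{z : \Im z > \max(\beta, \abs{\Re z})}.
\]
Then $z G_\lambda(z) \to 1$ as $z \to \infty$ in $\Gamma_0$, and $G_\lambda$ is injective on $\Gamma_\beta$ for large $\beta$. Its inverse $G_\lambda^{-1}(\zeta) = 1/\zeta + R_\lambda(\zeta)$ is defined for all small $\zeta$ in a sector around the negative imaginary axis. Free convolution satisfies $R_{\lambda \boxplus \lambda'} = R_\lambda + R_{\lambda'}$ and is continuous for weak convergence. Also, $R_{\gamma_t \boxplus \delta_{\alpha t}}(\zeta) = t(\alpha + \zeta)$.

Fix $\alpha \in \mf{R}$ and an arbitrary probability measure $\rho$. The free convolution semigroup $\set{\mu_t}$ with free canonical pair $(\alpha,\rho)$ is given by
\[
R_{\mu_t}(\zeta) = t \bigl( \alpha + G_\rho(1/\zeta) \bigr).
\]
These are all the free convolution semigroups for which $\mu_1$ has variance $1$ \cite{Maa92}. Let $\set{X(t)}$ be the free L{\'e}vy process with distributions $\set{\mu_t}$, and set
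\[
\nu_t = \rho \boxplus \gamma_t \boxplus \delta_{\alpha t}, \qquad \psi_t(z) = \alpha + G_{\nu_t}(z).
\]
Thus $\nu_t$ is the distribution of $Y(t)$, the free Brownian motion with drift $\alpha$ and initial distribution $\rho$. As in \cite{Ans13}, the transition operators of these processes are the ones supplied by Theorem~3.1 of \cite{Biane98}, which we use in this form.

\begin{Thm*}
Let $\set{Z(t)}$ have free increments and distributions $\set{\lambda_t}$, and let $s<t$. There are a Markov kernel $\mc{K}_{s,t}(x,dy)$ on $\mf{R}$ and an analytic map $F_{s,t} : \mf{C}^+ \to \mf{C}^+$ such that
\[
\mc{K}_{s,t} r_z(x) = \frac{1}{F_{s,t}(z) - x} \quad (x \in \mf{R}), \qquad G_{\lambda_t} = G_{\lambda_s} \circ F_{s,t},
\]
and, for bounded Borel $f$, the conditional expectation of $f(Z(t))$ given the process up to time $s$ is $(\mc{K}_{s,t} f)(Z(s))$.
\end{Thm*}

Since $1/F_{s,t}$ is the Cauchy transform of $\mc{K}_{s,t}(0,dy)$, we have $F_{s,t}(z)/z \to 1$ as $z \to \infty$ in $\Gamma_0$.

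\subsection{Transition operators}

For $\alpha=0$, the next statement is Theorem~13 of \cite{Ans13}. We prove it using the lines $v \mapsto H_v(w)$ below, which are the characteristics of the complex Burgers equation, as in \cite{Biane97}. A related comparison of two subordination functions appears in Remark~4.4 of \cite{BN08}.

\begin{Thm}
\label{Thm:Transition}
The processes $\set{X(t)}$ and $\set{Y(t)}$ have the same transition operators. For both,
\begin{equation}
\label{Eq:F}
F_{s,t}(z) = z - (t-s) \psi_t(z).
\end{equation}
\end{Thm}

\begin{proof}
Put $H_v(w) = w + v(\alpha + G_\rho(w))$. For $v \in \set{s,t}$ and $w = iy$ with $y$ large, the formulas for the $R$-transforms say that $H_v(w)$ equals both $G_{\mu_v}^{-1}(1/w)$ and $G_{\nu_v}^{-1}(G_\rho(w))$. So
\[
G_{\mu_v}(H_v(w)) = 1/w, \qquad G_{\nu_v}(H_v(w)) = G_\rho(w).
\]
Neither right-hand side depends on $v$. Hence, whether $\lambda_v = \mu_v$ or $\lambda_v = \nu_v$,
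\[
G_{\lambda_s}\bigl(F_{s,t}(H_t(w))\bigr) = G_{\lambda_t}(H_t(w)) = G_{\lambda_s}(H_s(w)).
\]
Both arguments of $G_{\lambda_s}$ are $iy(1+o(1))$, so by injectivity
\[
F_{s,t}(H_t(w)) = H_s(w) = H_t(w) - (t-s)(\alpha + G_\rho(w))
\]
for large $y$. Since $\alpha + G_\rho(w) = \psi_t(H_t(w))$, this is \eqref{Eq:F} on the curve $z = H_t(iy)$. The identity theorem extends it to $\mf{C}^+$. Finally, $F_{s,t}$ determines the kernel by Stieltjes inversion.
\end{proof}

\begin{Defn}
For $s<t$, the \emph{segment average} is the Markov operator
\[
\mc{M}_{s,t} g(x) = \int_0^1 \int_{\mf{R}} g(x + \theta(y-x)) \,\mc{K}_{s,t}(x,dy) \,d\theta.
\]
\end{Defn}

The invariance of Lebesgue measure under $\mc{K}_{s,t}$ is a case of spectral averaging, see Theorem~11.8 of \cite{Simon}. The usual proof of that fact, by a contour integral in $x$, turns out to work at every point of the segment.

\begin{Lemma}
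\label{Lemma:Average}
The operators $\mc{K}_{s,t}$ and $\mc{M}_{s,t}$ are contractions on $\mc{A}$, and converge strongly to the identity as $t-s \to 0$.
\end{Lemma}

\begin{proof}
Fix $z \in \mf{C}^+$ and $0 < \theta \leq 1$. Write $h = t-s$, $b = \Im z$, and $w = x + (z-x)/\theta$. Since $r_z(x + \theta(y-x)) = r_w(y)/\theta$, equation~\eqref{Eq:F} gives
\[
\int_{\mf{R}} r_z(x + \theta(y-x)) \,\mc{K}_{s,t}(x,dy) = \frac{1}{z - x - \theta h \psi_t(w)} = r_z(x) + e_\theta(x),
\]
where
\[
e_\theta(x) = \frac{\theta h \psi_t(w)}{(z-x)^2} \left( 1 + \frac{\theta h \psi_t(w)}{z - x - \theta h \psi_t(w)} \right).
\]
Now let $x$ be complex, with $\Im x < b$. Then $\Im w \geq b$, so $\Im \psi_t(w) \leq 0$ and $\abs{\psi_t(w)} \leq c$, where $c = \abs{\alpha} + 1/b$. The last denominator thus has imaginary part at least $b - \Im x$. Consequently $e_\theta$ is analytic for $\Im x < b$, and
\begin{equation}
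\label{Eq:Error}
\abs{e_\theta(x)} \leq \frac{hc \, (1 + hc/b)}{\abs{z-x}^2} \qquad \text{for } \Im x \leq 0.
\end{equation}
Closing the contour in the lower half-plane, we get $\int_{\mf{R}} e_\theta(x) \,dx = 0$.

Let $T$ be $\mc{K}_{s,t}$ or $\mc{M}_{s,t}$. Then $T P_z - P_z$ is $-\frac{1}{\pi} \Im e_1$ or $-\frac{1}{\pi} \int_0^1 \Im e_\theta \,d\theta$, respectively. In either case it belongs to $C_0(\mf{R}) \cap L^1$ and has integral zero. So the positive measure $m(E) = \int T \mathbf{1}_E \,dx$ satisfies $\int P_z \,dm = \int P_z \,dx$ for all $z$, and is therefore Lebesgue measure. By Jensen's inequality,
\[
\int_{\mf{R}} \abs{T g}^p \,dx \leq \int_{\mf{R}} T(\abs{g}^p) \,dx = \int_{\mf{R}} \abs{g}^p \,dx.
\]
Being Markov, $T$ also contracts the supremum norm, and it preserves $C_0(\mf{R})$ since each $T P_z$ lies there. Finally, \eqref{Eq:Error} shows that $\norm{T P_z - P_z} \to 0$ as $h \to 0$. For contractions, convergence on the dense span of the $P_z$ implies strong convergence.
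\end{proof}

\subsection{Generators}

Let $C_b^2$ consist of the $f$ for which $f, f', f''$ are bounded and continuous. For such $f$, using \eqref{Eq:Difference-quotient}, define
\begin{equation}
\label{Eq:D}
D_u f(x) = \partial_x \frac{f(x)-f(u)}{x-u} = \int_0^1 a f''(ax + (1-a)u) \,da
\end{equation}
and
\[
B_t f(x) = \alpha f'(x) + \int_{\mf{R}} D_u f(x) \,d\nu_t(u).
\]
For $f = r_z$, the next proposition is just the resolvent identity. Passing from resolvent identities to formulas with divided differences is a familiar idea in perturbation theory \cite{BirSol}. Smoothing by the Poisson kernel is also used in Lemma~6 of \cite{Ans13}, but here we need only its pointwise convergence.

\begin{Prop}
\label{Prop:Factorization}
For $f \in C_b^2$ and $s<t$,
\[
\mc{K}_{s,t} f - f = (t-s) \, \mc{M}_{s,t} B_t f.
\]
\end{Prop}

\begin{proof}
From $\partial r_z(x,y) = r_z(x) r_z(y)$ we obtain
\begin{equation}
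\label{Eq:B-resolvent}
B_t r_z = \psi_t(z) \, r_z'
\end{equation}
and, by \eqref{Eq:Difference-quotient},
\[
\mc{M}_{s,t} r_z'(x) = \int_{\mf{R}} \partial r_z(x,y) \,\mc{K}_{s,t}(x,dy) = \frac{1}{(z-x)(F_{s,t}(z)-x)}.
\]
Therefore, by \eqref{Eq:F},
\[
\mc{K}_{s,t} r_z(x) - r_z(x) = \frac{z - F_{s,t}(z)}{(z-x)(F_{s,t}(z)-x)} = (t-s) \, \mc{M}_{s,t} B_t r_z(x).
\]

For general $f$, fix $x$, and let $\Lambda[f]$ be the difference of the two sides of the proposition at $x$. By \eqref{Eq:D},
\[
\Lambda[f] = \int f \,dm_0 + \int f' \,dm_1 + \int f'' \,dm_2
\]
for some finite real measures $m_j$ not depending on $f$. We have shown that $\Lambda[r_z] = 0$, so $\Lambda[P_z] = 0$. Let $f_\eps = P_{i\eps} \ast f = \int f(v) P_{v + i\eps} \,dv$. Since $P_{i\eps}$ and its derivatives are integrable, Fubini's theorem gives $\Lambda[f_\eps] = 0$. As $\eps \downarrow 0$, $f_\eps^{(j)} = P_{i\eps} \ast f^{(j)}$ converges to $f^{(j)}$ pointwise and boundedly for $j = 0,1,2$. Hence $\Lambda[f] = 0$.
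\end{proof}

It remains to check that $B_t f$ is continuous in $t$. As in Proposition~14 of \cite{Ans13}, we treat the points near $u$ and far from $u$ separately, but a pointwise bound is now enough.

\begin{Lemma}
\label{Lemma:Continuity}
For $f \in \mc{W}$, the map $t \mapsto B_t f$ is continuous from $[0,\infty)$ to $\mc{A}$.
\end{Lemma}

\begin{proof}
We claim that $u \mapsto D_u f$ is a bounded continuous map from $\mf{R}$ to $\mc{A}$. For $\mc{A} = C_0(\mf{R})$ this follows from \eqref{Eq:D}, since $f''$ vanishes at infinity and is uniformly continuous. For $\mc{A} = L^p$, use \eqref{Eq:D} when $\abs{x-u} \leq 1$, and
\[
D_u f(x) = \frac{f'(x)}{x-u} - \frac{f(x)-f(u)}{(x-u)^2}
\]
otherwise, to get
\[
\abs{D_u f(x)} \leq \abs{f'(x)} + \frac{\norm{f''}_\infty + 4 \norm{f}_\infty}{1 + (x-u)^2}.
\]
This gives boundedness, and continuity follows by dominated convergence.

In particular, $B_t f \in \mc{A}$. If $t_n \to t$, then $\nu_{t_n} \to \nu_t$ weakly, so there are classical random variables $U_n \to U$ a.s.\ with these distributions. By the claim,
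\[
\norm{B_{t_n} f - B_t f} \leq \mf{E} \norm{D_{U_n} f - D_U f} \to 0. \qedhere
\]
\end{proof}

\begin{Thm}
\label{Thm:Generator}
Let $\alpha \in \mf{R}$, let $\rho$ be any probability measure, and let $s \geq 0$. The generator $A_s$ of the free L{\'e}vy process with free canonical pair $(\alpha,\rho)$ has $W^\infty$ in its domain on $C_0(\mf{R})$, and $W^p$ in its domain on $L^p(\mf{R},dx)$, $1 \leq p < \infty$. On these spaces,
\[
A_s f(x) = \alpha f'(x) + \int_{\mf{R}} \partial_x \frac{f(x)-f(u)}{x-u} \,d(\rho \boxplus \gamma_s \boxplus \delta_{\alpha s})(u).
\]
\end{Thm}

\begin{proof}
Let $f \in \mc{W} \subset C_b^2$. By Proposition~\ref{Prop:Factorization}, and since $\mc{M}_{s,t}$ is a contraction,
\[
\norm{\frac{\mc{K}_{s,t} f - f}{t-s} - B_s f}
\leq \norm{B_t f - B_s f} + \norm{\mc{M}_{s,t} B_s f - B_s f}.
\]
As $t \downarrow s$, the first term tends to zero by Lemma~\ref{Lemma:Continuity}, and the second by Lemma~\ref{Lemma:Average}.
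\end{proof}

\subsection{Further remarks}

\begin{Remark}[The drift]
\label{Remark:Drift}
In Theorem~15 of \cite{Ans13}, the integral is taken against $\rho \boxplus \gamma_s$ for every $\alpha$. Applied to $r_z \in W^\infty$, that formula gives $(\alpha + G_{\rho \boxplus \gamma_s}(z)) \, r_z'$, while by \eqref{Eq:B-resolvent} the generator gives $(\alpha + G_{\nu_s}(z)) \, r_z'$. These agree for all $z$ only if $\rho \boxplus \gamma_s$ equals its translate by $\alpha s$, that is, only if $\alpha s = 0$. The shift is lost in Corollary~10 of \cite{Ans13}, where a result proved for centered semigroups is applied to general ones. The version of that result with the correct shift was later given by Anshelevich in \cite{Ans15}. With this correction, the restriction to centered processes in Theorem~13 of \cite{Ans13} is also unnecessary, as Theorem~\ref{Thm:Transition} shows.
\end{Remark}

\begin{Remark}[Sobolev spaces]
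For $1 \leq p < \infty$, equation~\eqref{Eq:D} and Minkowski's inequality give $\norm{D_u f}_p \leq \int_0^1 a^{1-1/p} \,da \, \norm{f''}_p \leq \norm{f''}_p$. So $B_t$ is bounded from the Sobolev space $W^{2,p}$ to $L^p$, uniformly in $t$. By Proposition~\ref{Prop:Factorization} and the density of $C_c^\infty(\mf{R})$ in $W^{2,p}$, the operators $(\mc{K}_{s,t} - I)/(t-s)$ obey the same bound. The same density then shows that Theorem~\ref{Thm:Generator} holds in $L^p$ for all $f \in W^{2,p}$ as well.
\end{Remark}

\end{document}
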